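\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ze}{\zeta}

\begin{document}

\title{Lucas analogues without atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lucas polynomials $\{n\}$ begin with $\{0\}=0$, $\{1\}=1$ and obey $\{n\}=s\{n-1\}+t\{n-2\}$. Sagan and Tirrell determined when a quotient $\prod_i\{n_i\}/\prod_j\{k_j\}$ is a polynomial in $s,t$, and showed that its coefficients are then nonnegative integers. Their proof, like the later one of Alecci, Miska, Murru, and Romeo, first builds certain factors, the Lucas atoms, out of cyclotomic polynomials. We give a half-page proof which factors the quotient directly. It needs no gamma expansions, no lemma on symmetric polynomials, and no theorem about cyclotomic polynomials. The basic properties of the atoms follow as a corollary. We also give a second argument, based on the recursion, which extends the nonnegativity statement to a larger family of polynomials.
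\end{abstract}

\section{Introduction}
\label{intro}

Write $\bbN=\{0,1,2,\ldots\}$. The {\em Lucas polynomials}~\cite{luc} in the variables $s$ and $t$ are given by $\{0\}=0$, $\{1\}=1$, and
\begin{equation}
\label{rec}
\{n\}=s\{n-1\}+t\{n-2\}
\end{equation}
when $n\ge2$. For $n\ge1$, the recursion shows that $\{n\}$ has integer coefficients and is monic as a polynomial in $s$. It becomes a Fibonacci number at $(s,t)=(1,1)$, the integer $n$ at $(2,-1)$, and the $q$-integer $(q^n-1)/(q-1)$ at $(1+q,-q)$.

A {\em Lucas analogue} is a quotient $f/g$ of two finite products
\begin{equation}
\label{fg}
f=\prod_i\{n_i\}\qquad\text{and}\qquad g=\prod_j\{k_j\},
\end{equation}
where all the indices are positive integers. Tiling models explain why some of these quotients lie in $\bbN[s,t]$. Sagan and Savage~\cite{ss} found one for the analogues of binomial coefficients, and Bennett, Carrillo, Machacek, and Sagan~\cite{bcms} found another which also handles Catalan numbers.

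Sagan and Tirrell~\cite{st}, following an idea of Stanley, treated all Lucas analogues at once by means of the {\em Lucas atoms} $P_d=P_d(s,t)$. These satisfy
\begin{equation}
\label{atoms}
\{n\}=\prod_{d\mid n}P_d
\end{equation}
for all $n\ge1$. The equations~\eqref{atoms} can be solved in turn for $P_1=1,P_2,P_3,\ldots$, so they determine the atoms as rational functions. We take this as the definition and do not assume that the atoms are polynomials. Substituting~\eqref{atoms} into~\eqref{fg} produces the {\em atomic decompositions} $f=\prod_{d\ge2}P_d^{a_d}$ and $g=\prod_{d\ge2}P_d^{b_d}$, whose exponents are
\begin{equation}
\label{count}
a_d=\#\{i : d\mid n_i\}\qquad\text{and}\qquad b_d=\#\{j : d\mid k_j\}.
\end{equation}
Our purpose is to simplify the proof of their main result.

\begin{thm}[{\cite[Theorem 1.1]{st}}]
\label{main}
The Lucas analogue $f/g$ is a polynomial exactly when $a_d\ge b_d$ for every $d\ge2$. When this happens, $f/g\in\bbN[s,t]$.
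\end{thm}

We know of two earlier proofs, and both start by constructing the atoms as polynomials. Sagan and Tirrell use gamma expansions to define a map on palindromic polynomials, establish its properties, and apply it to the cyclotomic polynomial $\Phi_d$ to get $P_d$. They then prove integrality by induction, obtain nonnegativity by pairing conjugate roots of $\Phi_d$, and compare the roots of different atoms. The work closest to ours is that of Alecci, Miska, Murru, and Romeo~\cite[Section 2]{ammr}. They define $P_d$ by homogenizing $\Phi_d$ and putting $s=x+y$, $t=-xy$. To return to $\bbZ[s,t]$ they use the integrality and palindromicity of $\Phi_d$, along with a lemma on the power sums $x^n+y^n$. They pair conjugate roots for nonnegativity, and derive the necessity of the inequalities from the irreducibility of $\Phi_d$. Cyclotomic polynomials are also the starting point in the recent treatments of the atoms by Bergeron~\cite{ber} and by Wu and Zhu~\cite{wz}.

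We keep the substitution of~\cite{ammr} and the conjugate pairing of~\cite{st}, but apply them to $f/g$ itself. This makes the rest of the apparatus unnecessary, for three reasons. Before pairing, the factors of $f/g$ are linear and distinct, so the inequalities can be read off with no appeal to irreducibility. The pairing, which was previously used to control signs, already shows that $f/g$ is a polynomial in $s$ and $t$, so it replaces both the gamma expansions and the power sums. And integrality, if left until last, takes a single long division. The individual tools are all old. In particular, counting multiplicities at roots of unity is the usual test for a $q$-analogue to be a polynomial (see, for example, Billey and Swanson~\cite{bs}), and factorizations of Fibonacci and Lucas polynomials were studied by Hoggatt and Long~\cite{hl} and by Levy~\cite{lev}.

The next section contains the entire proof of Theorem~\ref{main}, followed by its consequences for the atoms. Section~\ref{recsec} gives a second argument, somewhat longer, which obtains polynomiality and nonnegativity without any explicit factorization. The last section raises two questions.

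\section{Factoring the quotient}
\label{proofsec}

Let $\ord\ze$ denote the multiplicative order of a complex root of unity $\ze$.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $s=x+y$ and $t=-xy$, where $x,y$ are new variables. Every point of $\bbC^2$ has the form $(x+y,-xy)$, so an identity in $s,t$ may be verified in $x,y$. Since $x^2=sx+t$ and $y^2=sy+t$, the sequence $(x^n-y^n)/(x-y)$ satisfies~\eqref{rec}, and it begins $0,1$. This gives Binet's formula
$$
\{n\}=\frac{x^n-y^n}{x-y}=\prod_{\ze^n=1,\ \ze\ne1}(x-\ze y)
$$
for $n\ge1$. A root of unity of order $d\ge2$ occurs in this product precisely when $d\mid n$. So, by~\eqref{count},
\begin{equation}
\label{key}
\frac fg=\prod_{d\ge2}\ \prod_{\ord\ze=d}(x-\ze y)^{a_d-b_d}.
\end{equation}

Suppose that $f/g$ is a polynomial in $s,t$. Then setting $y=1$ in~\eqref{key} yields a polynomial in $x$. Its order of vanishing at $x=e^{2\pi i/d}$ is $a_d-b_d$, and so $a_d\ge b_d$.

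Conversely, suppose that all the exponents in~\eqref{key} are nonnegative. The root $\ze=-1$ gives the factor $x+y=s$. The other roots fall into conjugate pairs, the two members of a pair have the same order, and
$$
(x-\ze y)(x-\bar\ze y)=(x+y)^2-(2+\ze+\bar\ze)xy=s^2+|1+\ze|^2\,t.
$$
Hence $f/g$ is a polynomial in $s,t$ with nonnegative real coefficients. It can be computed by long division of $f$ by $g$ with respect to $s$. Since $f,g\in\bbZ[s,t]$ and $g$ is monic in $s$, this division produces only integer coefficients.
\end{proof}

To illustrate, in $\{6\}/(\{2\}\{3\})$ the roots of orders $2$ and $3$ cancel. Only the pair $e^{\pm\pi i/3}$ remains, so the quotient is $s^2+|1+e^{\pi i/3}|^2t=s^2+3t$.

The proof used the counts~\eqref{count} but never the atoms themselves. So we are free to apply the theorem to them.

\begin{cor}
\label{atomcor}
The Lucas atoms have the following properties.
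\begin{enumerate}
\item[(a)] For every $n\ge1$ we have $P_n\in\bbN[s,t]$.
\item[(b)] A finite product $\prod_{d\ge2}P_d^{c_d}$ with $c_d\in\bbZ$ determines its exponents.
\end{enumerate}
\end{cor}
\begin{proof}
(a) M\"obius inversion of~\eqref{atoms} gives $P_n=\prod_{m\mid n}\{m\}^{\mu(n/m)}$. This is a Lucas analogue with
$$
a_d-b_d=\sum_{m:\ d\mid m\mid n}\mu(n/m),
$$
which is $1$ if $d=n$ and $0$ otherwise. Now use Theorem~\ref{main}.

(b) It is enough to show that if the product equals $1$ then every $c_d$ is zero. By the computation in (a), the product is a Lucas analogue with $a_d-b_d=c_d$. Applying the theorem to it and to its reciprocal gives $c_d\ge0$ and $c_d\le0$.
\end{proof}

\section{Working from the recursion}
\label{recsec}

Nothing in this section is needed for the proof above. Our aim here is to show that roots of unity can be confined to the easiest part of Theorem~\ref{main}, the necessity of the inequalities. The other two parts follow from~\eqref{rec} directly and independently of one another.

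For sufficiency, we count prime powers by their ranks of apparition. This is the classical method which Knuth and Wilf~\cite{kw} used for generalized binomial coefficients.

\begin{prop}
\label{div}
If $a_d\ge b_d$ for every $d\ge2$, then $g$ divides $f$ in $\bbZ[s,t]$.
\end{prop}
\begin{proof}
Let $p$ be a prime factor of $g$ in the unique factorization domain $\bbZ[s,t]$. Since $g$ is monic in $s$, we have $p\nmid t$. So $p$ cannot divide two consecutive Lucas polynomials, since otherwise running~\eqref{rec} backwards would give $p\mid\{1\}$.

Suppose that $p^e$ divides some $\{k_j\}$, where $e\ge1$. Let $d$ be the least positive integer with $p^e\mid\{d\}$, and note that $d\ge2$. For all $n\ge0$ we have
$$
\{n+d\}\equiv\{d+1\}\{n\}\pmod{p^e},
$$
because both sides satisfy~\eqref{rec} and the congruence holds for $n=0,1$. As $p\nmid\{d+1\}$, it follows that $p^e$ divides $\{n+d\}$ if and only if it divides $\{n\}$. By minimality of $d$, then, $p^e\mid\{n\}$ if and only if $d\mid n$. Thus $p^e$ divides $b_d$ of the factors $\{k_j\}$ and $a_d\ge b_d$ of the factors $\{n_i\}$. Summing over $e$ shows that the exponent of $p$ in $g$ is at most its exponent in $f$.
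\end{proof}

Nonnegativity holds in a wider setting. By a {\em continuant} we mean a term $K_n$, $n\ge1$, of any sequence with $K_0=0$, $K_1=1$, and
$$
K_n=sK_{n-1}+c_ntK_{n-2}
$$
for $n\ge2$, where the $c_n\in\bbN$ are arbitrary. The Lucas polynomials are the case in which every $c_n$ is $1$. A continuant is the monomer-dimer partition function of a weighted path, and the half-plane argument below is a special case of that of Heilmann and Lieb~\cite{hei}.

\begin{prop}
\label{pos}
Let $f$ and $g$ be products of continuants, possibly from different sequences. If $h=f/g$ is a polynomial, then $h\in\bbN[s,t]$.
\end{prop}
\begin{proof}
Give $s$ weight $1$ and $t$ weight $2$. Each continuant is homogeneous for this weighting, is monic in $s$, and has integer coefficients. So $h$ has the same three properties, the last by long division. By homogeneity, $h$ and $h(s,1)$ have the same nonzero coefficients.

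Set $t=1$ and let $s$ be a complex number with $\re s>0$. The ratios $r_n=K_n/K_{n-1}$ satisfy $r_2=s$ and $r_n=s+c_n/r_{n-1}$ for $n\ge3$. Since the open right half-plane is closed under taking reciprocals, induction shows that every $r_n$ is defined and has positive real part. Thus no continuant vanishes at $(s,1)$. Because $f=gh$, neither does $h$.

So every root $w$ of the monic real polynomial $h(s,1)$ has $\re w\le0$. It is therefore a product of factors $s-w$ with $w$ real and factors $s^2-2(\re w)s+|w|^2$, all of which have nonnegative coefficients.
\end{proof}

\section{Comments and questions}

{\bf (1) Other continuants.} Proposition~\ref{pos} describes a quotient of continuants once it is known to be a polynomial, but does not say when that happens. The proof of Proposition~\ref{div} depends on the recursion being unchanged by a shift of the index. For which nonconstant sequences $(c_n)$ is there still a counting criterion like the one in Theorem~\ref{main}?

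\medskip

{\bf (2) Counting the coefficients.} Sagan and Tirrell~\cite[Section 7]{st} asked for a combinatorial interpretation of the atoms. Neither of our arguments supplies one, since both obtain nonnegativity from real factors whose coefficients may be irrational. Can Corollary~\ref{atomcor}~(a) be proved without leaving $\bbZ[s,t]$?

\end{document}
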